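\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Exact coupling constant transformations and critical phenomena in the anisotropic Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve, for every odd blocksize $b$, the renormalisation group transformation which replaces a block of the anisotropic spin-1/2 Heisenberg chain by its two lowest states. The renormalised anisotropy is an explicit product over Bethe roots. We prove that the resulting thermal exponent $\nu$, which has been reported to decrease to 2, in fact diverges as $\log b/(2\log\log b)$. The transformation also yields the exponent and the constant in the Kosterlitz--Thouless singularity, the exact correlation length throughout the gapped phase and the continuously varying exponent of the gapless phase. For the density matrix transformation with an environment of one site we prove that $\nu$ is of order $\log b$.
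\end{abstract}

\section{Introduction}

The real space renormalisation group (RSRG) and White's density matrix renormalisation group (DMRG) \cite{White} both describe a block of $b$ sites by a few of its states. If two states are kept, the block becomes a new spin-1/2 and one obtains a transformation $\gamma'=T(b|\gamma)$ of the coupling constant. One hopes that critical properties calculated from $T$ become exact as $b\to\infty$.

The anisotropic spin-1/2 Heisenberg chain is a severe test, since its correlation length has an essential singularity and its thermal exponent is $\nu=\infty$. Spronken, Jullien and Avignon \cite{Spronken} applied the RSRG with $b=3$, 5 and 7. Their estimates decrease with $b$, and have been taken to mean that $\nu\downarrow2$ \cite{BG,GBX}. Bursill and Gode \cite{BG}, extending work on small blocks \cite{Drzewinski}, selected the two states with a density matrix. They found numerically that $\nu$ then increases, perhaps logarithmically.

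Later work has mostly taken other directions. The three-site transformation has been widely used \cite{Langari}, and has been modified so as to preserve a quantum group symmetry \cite{MDS}. Kosterlitz--Thouless points can be located accurately by level spectroscopy, which takes the field theory as its input \cite{Nomura}. Block transformations have been related to surface critical behaviour \cite{Igloi}, and field theory predicts logarithmic corrections for the end spin of the isotropic chain \cite{edge}. We know of no proof, however, that a block transformation for this model gives $\nu\to\infty$, and of no derivation of the essential singularity from one.

In this paper we obtain both. We find the two-state RSRG transformation in closed form for all odd $b$, and prove that its slope at the critical point $\gamma=1$ is
\begin{equation}
T'(b|1)=\frac{2}{\pi^2}\left[(\log b)^2+\log b\,\log\log b\right]+O(\log b).
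\label{slope}
\end{equation}
Hence $\nu=\log b/\log T'(b|1)$ diverges. We also estimate $T$ uniformly in $b$ and $\gamma$, in equation (\ref{uniform}). This shows that the transformation contains the exact correlation length and has an elementary scaling form near the transition. Finally, we prove logarithmic growth of $\nu$ for a density matrix scheme whose environment is a single site.

Section 2 derives the closed form. Section 3 treats large blocks, and section 4 discusses the results and what remains open.

\section{The Bethe ansatz and coupling constant transformations}

We write the Hamiltonian as ${\cal H}=\gamma H$, where $\gamma>0$ and
\begin{equation}
H=\sum_j\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right),
\qquad \Delta=1/\gamma=\cos\mu .
\end{equation}
Here $0\le\mu<\pi/2$ if $\gamma\ge1$, and $\mu=i\eta$ with $\eta>0$ if $\gamma<1$. We put $q=e^{i\mu}$ and $\kappa=q-q^{-1}$.

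A block has $b=2M+1\ge3$ sites. We keep two real, normalised, reflection symmetric states $|\pm\rangle$, which have total $z$-spin $S^z_{\rm T}=\pm\frac12$ and are exchanged by spin reversal. Projecting the bond between two blocks onto these states gives a bond of the original form, with
\begin{equation}
\gamma'=\gamma\,(a_x/a_z)^2,\qquad
a_z=2\langle+|S^z_1|+\rangle,\qquad a_x=\langle-|S^-_1|+\rangle .
\label{def}
\end{equation}

\subsection*{Choice of the block states}

In the RSRG, $|\pm\rangle$ are the lowest states of the open block in their sectors. We call this transformation $T$. By the Perron--Frobenius theorem each state is non-degenerate in its sector, and its amplitudes are non-zero and obey the Marshall sign rule. The states are therefore analytic in $\Delta$, and $a_x\ne0$.

In a density matrix scheme the block is joined to an environment to form a ring, and $|\pm\rangle$ are its most probable states in the ground state $\Psi$ of the ring. In \cite{BG} the environment has $b-2$ sites. We denote by $T_\rho$ the transformation obtained with one site, labelled 0. In this case
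$\sqrt2\,\Psi=|{\downarrow}\rangle|+\rangle\pm|{\uparrow}\rangle|-\rangle$,
so the two states carry the whole weight of the density matrix. It follows that $a_z=-4\langle S^z_0S^z_1\rangle$ and $a_x=\pm4\langle S^x_0S^x_1\rangle$. If $E(\Delta)$ is the ground state energy of $H$ on the ring, the Hellmann--Feynman theorem gives
\begin{equation}
T_\rho(b|\gamma)=\gamma\left(\frac{E-\Delta E'}{2E'}\right)^2,\qquad
T_\rho'(b|1)=1+\frac{9E''(1)}{E(1)},
\label{Trho}
\end{equation}
where we have used $E'(1)=E(1)/3$. We return to $T_\rho$ at the end of section 3. Until then $H$ refers to the open block.

\subsection*{An operator which connects the two states}

Let $h_j=2(S^z_1+\dots+S^z_j)$, with $h_0=0$. Pasquier and Saleur \cite{PS} showed that $H+\frac\kappa4(S^z_1-S^z_b)$ commutes with
\[
S^-_q=\sum_j q^{S^z_1+\dots+S^z_{j-1}}\,S^-_j\,q^{-S^z_{j+1}-\dots-S^z_b}.
\]
We restrict this operator to the sector $S^z_{\rm T}=\frac12$. When spin $j$ is up the other spins sum to zero, so $S^-_q=\sum_jq^{h_{j-1}}S^-_j$, and the terms $j=1$ and $j=b$ have coefficient 1. Thus $[H,S^-_q]=\frac\kappa4(S^-_1-S^-_b)$ on this sector. The right side is odd under $q\to q^{-1}$. The average
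\begin{equation}
W=\tfrac12\left(S^-_q+S^-_{1/q}\right)=\sum_j\cos(\mu h_{j-1})\,S^-_j,
\end{equation}
regarded as a map from the sector $\frac12$ to the sector $-\frac12$, therefore satisfies
\[
HW=WH,\qquad [S^z_1,W]=-S^-_1 .
\]
By the first relation and non-degeneracy, $W|+\rangle=w|-\rangle$ and $W^\dagger|-\rangle=w|+\rangle$ for a real number $w$. Taking the second relation between $\langle-|$ and $|+\rangle$ gives $a_x=wa_z$. In particular $a_z\neq0$, and
\begin{equation}
T(b|\gamma)=\gamma w^2 .
\label{Tw}
\end{equation}
Since $W$ is polynomial in $\Delta$, the eigenvalue $w^2$ of $W^\dagger W$ is analytic for all real $\Delta$.

\subsection*{The transformation in closed form}

Let $X=\infty$ for $\gamma\ge1$ and $X=\pi/(2\eta)$ for $\gamma<1$. Using continuous odd branches, define
\begin{align*}
\theta_n(x)&=\frac1\pi\arctan\left(\tanh\mu x\,\cot\frac{n\mu}2\right),\qquad
\beta(x)=\frac1\pi\arctan\frac{\sinh2\mu x}{\sin\mu},\\
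Z(x)&=2b\,\theta_1(x)+\beta(x)-\sum_{l=1}^M\left[\theta_2(x-x_l)+\theta_2(x+x_l)\right].
\end{align*}
These functions are real and analytic in $\Delta$ and $x$, including at $\Delta=1$. The Bethe equations are
\begin{equation}
Z(x_j)=j\quad(1\le j\le M),\qquad 0<x_1<\dots<x_M<X .
\label{BE}
\end{equation}
We shall show that for every $\gamma>0$ they have a solution for which
\begin{equation}
T(b|\gamma)=\frac{b+1}2\,\gamma-\sum_{j=1}^M\cosh2\mu x_j
=\gamma\prod_{j=1}^M\left(\frac{2}{\Delta+\cosh2\mu x_j}\right)^2 .
\label{closed}
\end{equation}

We first take $\Delta$ small and positive. Put $z=e^{-2\lambda}$ and introduce the transfer matrix
\[
t(\lambda)={\rm tr}\,(L_b\cdots L_1L_1\cdots L_b),\qquad
L_j=\begin{pmatrix}q^{S^z_j}-zq^{-S^z_j}&\kappa z^{1/2}S^-_j\\
\kappa z^{1/2}S^+_j&q^{-S^z_j}-zq^{S^z_j}\end{pmatrix}.
\]
We use Sklyanin's solution \cite{Sklyanin}, in the form given in section 2 of \cite{KKMNST} with boundary parameters $i\pi/2$. The operator $t(i\mu/2)$ is a scalar, and $t'(i\mu/2)$ equals $H$ up to a non-zero factor and an additive constant. Let $u_j=\cosh2\mu x_j$ and $Q(\lambda)=\prod_j(\cosh2\lambda-u_j)$. A non-zero Bethe vector is an eigenvector of $t(\lambda)$ with eigenvalue
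\begin{equation}
\Lambda(\lambda)=\sum_\pm\left(1\pm\frac{\kappa}{2\sinh2\lambda}\right)
q^{\pm b}\left(1-zq^{\mp1}\right)^{2b}\frac{Q(\lambda\mp i\mu)}{Q(\lambda)},
\label{Lambda}
\end{equation}
provided that the poles at $\lambda=\mu x_j$ cancel. This condition is $e^{2\pi iZ(x_j)}=1$.

At $\Delta=0$ we have $Z=2(b+1)\theta_1$. Equations (\ref{BE}) then have exactly one solution, with non-zero Jacobian, and it continues analytically to small $\Delta$. Proposition 3.4 of \cite{KKMNST} expands the Bethe vector in the usual Bethe vectors with roots $\pm x_j$. At $\Delta=0$ the two-body factors in this expansion combine into a non-zero multiple of $\prod_{j<l}\coth\mu(x_j-x_l)\coth\mu(x_j+x_l)$, whatever the signs. What remains is a non-zero multiple of the Slater determinant of the modes $(-1)^n\sin[\pi jn/(b+1)]$, $j\le M$, which is $|+\rangle$. By continuity the Bethe vector is proportional to $|+\rangle$ for small $\Delta$.

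We now calculate the coefficient $t_1$ of $z$ in $t$, in the sector $S^z_{\rm T}=\frac12$. There are three kinds of term.

(i) Terms with only diagonal entries give
$-4\sum_j\cos\mu(1-2S^z_j)=-4b-2M\kappa^2$.

(ii) Two off-diagonal entries at the same site $j$ give $\kappa^2q^{2h_{j-1}}$ if the spin is up and $\kappa^2q^{-2h_j}$ if it is down. The path $h_0,\dots,h_b$ runs from 0 to 1. Its up and down steps therefore pair off, apart from one step from 0 to 1. The total is
\[
4\kappa^2\sum_{j\ {\rm up}}\cos^2\mu h_{j-1}-(2M+3)\kappa^2 .
\]
The sum here is the diagonal part of $W^\dagger W$.

(iii) Off-diagonal entries at sites $l<j$ exchange two opposite spins. The other factors $L_l$ and $L_j$ contribute $q^{1/2}$ and $q^{-1/2}$, in some order. For a site between $l$ and $j$ the two auxiliary indices are opposite, and the factors cancel. The auxiliary indices to the left of $l$ and to the right of $j$ can be chosen independently. Summing over the four choices gives
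$4\kappa^2\cos(\mu h_{l-1})\cos\mu(1-h_j)$, which is the corresponding matrix element of $4\kappa^2W^\dagger W$.

Altogether,
\[
t_1=4\kappa^2W^\dagger W-(4M+3)\kappa^2-4b .
\]
The coefficient of $z$ in (\ref{Lambda}) is $\kappa^2-4b-4\kappa^2\Delta\sum_ju_j$. Hence $w^2=M+1-\Delta\sum_ju_j$, which is the first form in (\ref{closed}).

For the second form, consider the odd, $i\pi$-periodic function
\[
\Omega(\lambda)=\frac{\sinh^{2b+1}\lambda}{\cosh\lambda\;Q(\lambda+i\mu/2)\,Q(\lambda-i\mu/2)} .
\]
The Bethe equations say that its residues at $\mu x_j+i\mu/2$ and $\mu x_j-i\mu/2$ cancel, and likewise for $-x_j$. The only other pole in a period strip is at $i\pi/2$, with residue $-\prod_j(\Delta+u_j)^{-2}$. As ${\rm Re}\,\lambda\to+\infty$,
\[
\Omega=4^{-M-1}\left[z^{-1}-4w^2+O(z)\right].
\]
Integration around the strip shows that the residues sum to $-4^{-M}w^2$. This gives the product.

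\subsection*{Continuation to all couplings}

We follow the roots away from $\Delta=0$, as Yang and Yang did for the ring \cite{YY}. Uniqueness will be needed only at $\Delta=0$.

For $0\le x,y\le X$ we have $\theta_2(x-y)+\theta_2(x+y)\le2\theta_2(X)$ and $\beta(x)\ge0$. Also $1+2\theta_2(X)=4\theta_1(X)$. The last equation in (\ref{BE}) therefore gives
\begin{equation}
\theta_1(x_M)\le(1-1/b)\,\theta_1(X).
\label{apriori}
\end{equation}
Roots cannot collide or reach 0, since $Z$ takes different integer values at these points. The solutions of (\ref{BE}) with $\Delta$ in any interval $[0,\Delta_0]$ thus form a compact set.

The equations $e^{2\pi iZ(x_j)}=1$ are rational in $\Delta$ and $\tau_j=\tan\pi\theta_1(x_j)$. The local solution $\tau(\Delta)$ is therefore algebraic, and it is real for small real $\Delta$. The real points of its compact Riemann surface form disjoint analytic circles. We follow the circle through the starting point in the direction of increasing $\Delta$. As long as $0<\Delta<\infty$, compactness keeps the roots in the allowed region, and (\ref{BE}) and (\ref{closed}) persist by analyticity.

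The circle returns to its starting point through negative $\Delta$. Before doing so it must reach either $\Delta=\infty$ or a different point with $\Delta=0$. The latter is impossible. By compactness and uniqueness the roots there would be the initial ones, and the implicit function theorem would identify the branch with the initial branch. Hence every $\Delta>0$ is reached, and (\ref{closed}) is proved.

Near $\gamma=1$ we have $\gamma=1+\mu^2/2+O(\mu^4)$ and $\cosh2\mu x=1+2\mu^2x^2+O(\mu^4)$. Taking a difference quotient along the circle gives
\begin{equation}
T(b|1)=1,\qquad T'(b|1)=\frac{b+1}2-4\sum_{j=1}^Mx_j^2,
\label{moment}
\end{equation}
where the $x_j$ are roots of the isotropic chain.

As a check, for $b=3$ one has $u_1=\frac12(\sqrt{\Delta^2+8}-\Delta)$. Both forms in (\ref{closed}) then reduce to the known result \cite{Spronken}
\[
T(3|\gamma)=\frac{16\gamma^3}{\left(1+\sqrt{1+8\gamma^2}\right)^2}.
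\]
Its slope $5/3$ agrees with (\ref{moment}), since $x_1^2=1/12$. The four-site ring has $E=-\frac12(\Delta+\sqrt{\Delta^2+8})$, so (\ref{Trho}) gives the same function. The close agreement of the two methods at $b=3$, noticed in \cite{BG}, is an identity.

\section{Application to large blocks}

The terms of order $b$ in (\ref{moment}) cancel, and so the limiting density of the roots does not determine the answer. We study the deviation from this density with the counting function method of de Vega and Woynarovich \cite{dVW}. Rigorous estimates for periodic chains are given in \cite{rigorous}. We need estimates for the open chain which are uniform through $\gamma=1$, and we prove them here.

Fix any $\gamma_0>0$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, are independent of $b$ and of $\gamma\ge\gamma_0$ unless $\gamma$ is said to be fixed. We put
\begin{equation}
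x_*=\min\left(X,\frac{\log b}\pi\right),\qquad
\varphi(x)=\frac{e^{-|x|\,{\rm Re}\,\mu}}{1+|x|}.
\end{equation}

\subsection*{Distribution of the roots}

For $\gamma\ge1$ let
\[
s(x)=\frac1{2\cosh\pi x},\qquad
K(x)=\theta_2'(x)=\frac{\mu\sin\mu\cos\mu}{\pi(\sinh^2\mu x+\sin^2\mu)} .
\]
For $\gamma<1$, the function $\theta_n'$ is the sum of the translates by multiples of $2X$ of its $\mu=0$ form. In that case we replace $s$ by the sum of its translates, and take $K=1/[\pi(1+x^2)]$. Convolutions are always over the whole line.

The kernel $K$ is positive, $\int K\le1$ and $\int|K'|=2K(0)<1$. Moreover $K$ and its first three derivatives are $O(\varphi(x)/(1+|x|))$. It follows that
\begin{equation}
K*\varphi\le C\varphi,\qquad \int_x^\infty K\le C\varphi(x)\quad(x\ge0).
\label{Kbounds}
\end{equation}
For real $\mu$ the Fourier transform of $\theta_n'$ is $\sinh[(\pi/\mu-n)p/2]/\sinh(\pi p/2\mu)$. This gives $s+K*s=\theta_1'$ in all cases. It also shows that, for real $\mu$, the equation $R+K*R=K$ is solved by $R=s*\theta_1'$ with $\mu$ replaced by $\pi\mu/(\pi-\mu)$. For $\gamma<1$ we use the $R$ of $\mu=0$. Since $R$ is positive,
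\begin{equation}
0\le R\le K;\qquad R(x)=\frac1{4\pi x^2}+O(|x|^{-3})\quad\mbox{if }\mu=0.
\label{R}
\end{equation}

Let $n(x)$ be the number of roots in $(0,x]$, and define
\[
D(x)=2b\int_0^xs-n(x).
\]
Then $D(0)=0$ and $D(X-)=\frac12$. We extend $D$ to be odd and, if $X$ is finite, $2X$-periodic. Put $g=K*D$ and $F=D+g$. Using $s+K*s=\theta_1'$ and integrating by parts, we obtain on $[0,X)$
\begin{equation}
Z=2b\int_0^xs+B+g,\qquad\mbox{that is,}\qquad F=Z-n-B.
\label{Z}
\end{equation}
Here $B=\beta$ for $\gamma\ge1$, and $B=\beta+\pi^{-1}\arctan(\tanh\eta\,\tan\eta x)$ for $\gamma<1$. These expressions show that $0\le B\le1$, that the first three derivatives of $B$ are bounded, and that
\begin{equation}
|B(x)-\tfrac12|\le C\left[\varphi(x)+\varphi(X-x)\right].
\label{B}
\end{equation}
We now establish three properties of $D$.

\medskip\noindent
{\em Boundedness.} The function $D$ increases between its jumps. On both sides of each jump $|D+g|\le1$. At a root this follows from (\ref{Z}), and at $X$ it holds because $g(X)=0$.

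Let $A=\sup|D|$, so that $|g'|\le A$. If $A>\frac12$ there is a jump $y$ with $D(y-)=A$, and hence $g(y)\le1-A$. Thus $g\le1$ on $[y,y+1]$. Just after each jump in this interval $D\ge-2$, and so $D\ge-2$ throughout $(y,y+1)$. Therefore
\[
1-A\ \ge\ g(y)\ \ge\ -A\int K+(A-2)\int_0^1K,
\]
which gives $A\,(1-\int K+\int_0^1K)\le2$. The bracket equals $2\mu/\pi+\theta_2(1)$ for real $\mu$, and $\frac14$ otherwise. It is bounded away from zero. Hence $D$, $g$, $Z-n$ and the first three derivatives of $g$ are all $O(1)$.

\medskip\noindent
{\em The outer region.} We claim that
\begin{equation}
|D(x)-\tfrac12|\le Ce^{-\pi(x-x_*)}\qquad(x_*\le x<X).
\label{outer}
\end{equation}
In this region $\frac12-D(x)=2b\int_x^Xs-[M-n(x)]$, and the first term is at most $e^{-\pi(x-x_*)}$. So it is enough to show that $x_M\le x_*+C$.

Suppose that $x_M>x_*+1$. Beyond $x_*+1$ we have $D\ge\frac25$, and so $g(x_M)\le-\frac25$ by (\ref{Z}). On the other hand,
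\[
g(x)=\int_0^X\left[\theta_2'(x-y)-\theta_2'(x+y)\right]D(y)\dd y,
\]
where the bracket lies between 0 and $C/[1+(x-y)^2]$. Only $y<x_*+1$ can contribute negatively. Thus $g(x_M)\ge-C/(x_M-x_*)$, which proves the claim.

\medskip\noindent
{\em The inner region.} We claim that on $[0,x_*]$
\begin{equation}
D=G'+r,\qquad |G|\le C,\qquad |r(x)|\le C\left[\varphi(x)+\varphi(x_*-x)\right].
\label{inner}
\end{equation}
Let $x_0=x_*-c_0$, where $c_0$ is a large constant. If $x_0\le0$ we may take $G=0$. Otherwise, note that $2bs\ge e^{\pi(x_*-x)}$ and $|s'|+|s''|\le Cs$. By (\ref{Z}), on $[0,x_0+1]$,
\begin{equation}
Z'\ge bs\ge\tfrac12e^{\pi(x_*-x)},\qquad |Z''|+|Z'''|\le CZ'.
\label{Zprime}
\end{equation}
Since $Z-n$ is bounded, $n(x_0+1)>Z(x_0)$ when $c_0$ is large enough. Every root $x_j$ with $j\le Z(x_0)$ therefore lies in the interval on which $Z$ is known to increase. It follows that $Z-n$ equals the fractional part $\{Z\}$ on $[0,x_0]$.

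We split $F$ into odd functions $F_1+F_2+F_3$. On $(0,x_0)$ we take $F_1=\{Z\}-\frac12$ and $F_2=\frac12-B$, and both vanish for $|x|\ge x_0$. The remainder $F_3$ is bounded and vanishes on $(-x_0,x_0)$. Let $\Pi_1$ be the periodic primitive, with mean zero, of $\{\cdot\}-\frac12$. For $0\le x\le x_0$,
\[
\Sigma(x)\equiv\int_0^xF_1=\left[\frac{\Pi_1(Z)}{Z'}\right]_0^x+\int_0^x\frac{\Pi_1(Z)Z''}{Z'^2},
\]
and so $\Sigma$ is bounded on the whole line by (\ref{Zprime}). Now $D=F-R*F$. We may therefore take
\begin{equation}
G=\Sigma-R*\Sigma,\qquad r=F_2+F_3-R*(F_2+F_3).
\label{r}
\end{equation}
The bound on $r$ follows from (\ref{Kbounds}), (\ref{R}) and (\ref{B}).

\subsection*{Results for the thermal exponent $\nu$}

Let $\gamma=1$. Since $\int_0^\infty x^2s=\frac1{16}$, equation (\ref{moment}) becomes
\begin{equation}
T'(b|1)=\tfrac12+8\int_0^\infty x\left(\tfrac12-D\right)\dd x
=2x_*^2-8\int_0^{x_*}xr\dd x+O(x_*).
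\label{slope2}
\end{equation}
In the second step we have used (\ref{outer}) and (\ref{inner}), and integrated $xG'$ by parts.

At this coupling $F_2=O(\varphi)$ and $\int K=1$. For $y\ge x_*$, boundedness and (\ref{outer}) give $g(y)=\frac12+O(\varphi(y-x_*))$, and hence $F_3(y)=1+O(\varphi(y-x_*))$. We insert these estimates and (\ref{R}) in (\ref{r}). With $\ell=x_*-x$, the result is
\[
r(x)=-\frac1{4\pi(1+\ell)}+O\left(\frac1{1+x}+\frac{\log(2+\ell)}{(1+\ell)^2}\right).
\]
The last integral in (\ref{slope2}) is therefore $-(x_*\log x_*)/4\pi+O(x_*)$. This proves (\ref{slope}), and
\begin{equation}
\nu=\frac{\log b}{2\log\log b-\log(\pi^2/2)+o(1)}\longrightarrow\infty .
\label{nu}
\end{equation}

\subsection*{Results for the correlation length and the scaling form}

Let $\gamma\ne1$ and $f(x)=\log[\frac12(\Delta+\cosh2\mu x)]$. We take the logarithm of the product in (\ref{closed}) and integrate by parts:
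\begin{equation}
\log\frac{T}\gamma=-\frac b\xi+f(x_*)-2\int_0^{x_*}f'D+\int_{x_*}^Xf'(1-2D),
\qquad \frac1\xi\equiv4\int_0^Xfs .
\label{logT}
\end{equation}

For $\gamma>1$, $f(x)$ is the sum of the values of $\log\cosh\mu x$ at $x\pm i/2$. Also $s$ is the Poisson kernel at the origin for the strip $|{\rm Im}\,x|<\frac12$. Hence $1/\xi=0$.

For $\gamma<1$ we have $f=\eta-\log4+\log|1+e^{-\eta+2i\eta x}|^2$. We expand the last term and use $\int_{-X}^Xs\cos2m\eta x\dd x=1/(2\cosh m\eta)$. This gives
\begin{equation}
\frac1\xi=-\log k,\qquad
k=4e^{-\eta}\prod_{m\ge1}\left(\frac{1+e^{-4m\eta}}{1+e^{-(4m-2)\eta}}\right)^4 .
\end{equation}
Here $k$ is the elliptic modulus of nome $e^{-2\eta}$, and $\xi$ is the known correlation length of the longitudinal spin correlations \cite{JKM}. (Some authors call $2\xi$ the correlation length.) As $\eta\to0$ it satisfies $1/\xi\sim8e^{-\pi X}$.

It remains to bound the two integrals of $f'$ in (\ref{logT}). Put $\epsilon=\mu/\pi$ for $\gamma>1$, and $\epsilon=1/(2+X-x_*)$ for $\gamma<1$. In the first case $f'$ increases from 0 to $2\mu$. In the second,
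\[
f'=-\eta\tan\eta(x+i/2)-\eta\tan\eta(x-i/2),
\]
so that $|f'|\le C/(1+X-x)$ and $|f''|\le C/(1+X-x)^2$.

In both cases the outer integral is $O(\epsilon)$ by (\ref{outer}). So is the contribution of $G'$, after integration by parts. For $\gamma>1$ the contribution of $r$ is at most $C\mu\int_0^\infty\varphi$. For $\gamma<1$ the bound on $|f'|$ increases with $x$, so the term $\varphi(x)$ in (\ref{inner}) contributes no more than $\varphi(x_*-x)$. The contribution of $r$ is then at most $C\int_0^\infty(\epsilon^{-1}+\ell)^{-1}(1+\ell)^{-1}\dd\ell$. Both bounds are $O(\epsilon\log\epsilon^{-1})$. We have proved that, uniformly in $b$ and $\gamma\ge\gamma_0$,
\begin{equation}
T(b|\gamma)=\frac{1+\gamma\cosh2\mu x_*}2\,
\exp\left[-\frac b\xi+O\left(\epsilon\log\frac1\epsilon\right)\right].
\label{uniform}
\end{equation}
The error term is always bounded, because $\epsilon\le\frac12$. We draw three consequences.

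For fixed $\gamma<1$, $T$ lies between two constant multiples of $e^{-b/\xi}$. Since $1/\xi(\gamma')=-\log2\gamma'+o(1)$ as $\gamma'\to0$, we have
\begin{equation}
\xi\big(T(b|\gamma)\big)=\frac{\xi(\gamma)}b\left[1+O(1/b)\right].
\label{gapped}
\end{equation}
Apart from the correction, this is the relation which an exact renormalisation would satisfy.

For fixed $\gamma>1$,
\begin{equation}
c\,b^{2\mu/\pi}\le T(b|\gamma)\le C\,b^{2\mu/\pi}.
\label{gapless}
\end{equation}
The growth of $T$ thus determines the known exponent $1-\mu/\pi$ of the transverse correlations \cite{LP}.

Finally, let $\gamma$ approach 1 with $\mu^2(\log b)^2/\pi^2\to\zeta$. If $\zeta>-\pi^2/4$, both $\epsilon$ and $b/\xi$ tend to zero. Otherwise the prefactor in (\ref{uniform}) tends to zero. Hence
\begin{equation}
\lim_{b\to\infty}T\left(b\,\Big|\,1+\frac{\pi^2\zeta}{2(\log b)^2}\right)=
\begin{cases}
\cosh^2\sqrt\zeta,&\zeta\ge0,\\
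\cos^2\sqrt{-\zeta},&-\pi^2/4\le\zeta\le0,\\
0,&\zeta\le-\pi^2/4 .
\end{cases}
\label{scaling}
\end{equation}
In this limit a single step reaches the Ising fixed point when
\[
\log b=\frac{\pi^2}{\sqrt8}\,(1-\gamma)^{-1/2}.
\]
This is the Kosterlitz--Thouless law for $\log\xi$, with the exact exponent and the exact constant.

\subsection*{Results for the density matrix transformation}

We now prove that, for all odd $b\ge3$,
\begin{equation}
1+c\le T_\rho'(b|1)\le C,\qquad\mbox{and hence}\qquad c\log b\le\nu\le C\log b .
\label{rho}
\end{equation}
Let $N=b+1$, and let $H_1$ be the isotropic ring Hamiltonian, with singlet ground state $\Psi$ and energy $E_1$. Put
\[
V=\sum_jS^z_jS^z_{j+1}-\tfrac13H_1,\qquad
\phi=(H_1-E_1)^{-1}V\Psi,\qquad \chi=\langle\phi|V|\Psi\rangle .
\]
Since $V$ is a tensor of rank two, $V\Psi$ and $\phi$ have total spin 2. Perturbation theory and (\ref{Trho}) give $T_\rho'=1+18\chi/|E_1|$. We must show that $\chi$ is of order $N$.

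We first need a uniform version of the usual finite size estimate for the energy \cite{dVW}. For $\frac12\le\Delta\le1$ the ground state has real roots $x_1<\dots<x_{N/2}$, symmetric about zero, with \cite{YY}
\begin{align*}
Z(x)&\equiv N\theta_1(x)-\sum_l\theta_2(x-x_l),\qquad Z(x_j)=j-\tfrac12-\tfrac N4,\\
E&=\frac{N\Delta}4-v\sum_j\theta_1'(x_j),\qquad v=\frac{\pi\sin\mu}\mu .
\end{align*}
(The continuation argument of section 2 also applies here, with $E$ in place of $w^2$ and $1-2/N$ in place of $1-1/b$ in (\ref{apriori}).)

Put $D=N\int_{-\infty}^xs-\#\{x_j\le x\}$, and define $g$ and $F$ as before. Then $Z=N\int_0^xs+g$, and $|F|=\frac12$ on both sides of each jump. The proofs of boundedness and of (\ref{Zprime}) apply with $N$ in place of $2b$. On $[-x_0,x_0]$ they give $F=\{Z+\frac N4+\frac12\}-\frac12$. With $e(\Delta)=\Delta/4-v\int\theta_1's$, we have
\[
E-Ne=-v\int\theta_1''D=-v\int s'F .
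\]
The region $|x|>x_0$ contributes $O(1/N)$. In the remaining region we integrate by parts twice, using $\Pi_1$ and a periodic primitive of $\Pi_1$. The function $s'/Z'$ and its first two derivatives are $O(1/N)$. The boundary terms are thus $O(1/N)$ and the final integrand is $O(1/(NZ'))$. Therefore
\begin{equation}
|E(\Delta)-Ne(\Delta)|\le C/N .
\label{energy}
\end{equation}

The energy density $e$ of the infinite chain is infinitely differentiable at $\Delta=1$, and $e(1)=\frac14-\log2$ \cite{YY}. The variational bound $e(\Delta)\le\frac13(2+\Delta)e(1)$ forces $e'(1)=e(1)/3$. At $\Delta=1-\delta$ the Hamiltonian is $(1-\delta/3)H_1-\delta V$, so (\ref{energy}) gives
\[
(1-\delta/3)(H_1-E_1)-\delta V\ge-CN\delta^2-C/N .
\]
Taking $\delta=1/N$, we find $V\le U$, where $U=N(H_1-E_1)+C$. The operator $V$ and its rotations to the $x$ and $y$ axes sum to zero, while $U$ is invariant. Hence $-V\le2U$, and $0\le U-V\le3U$. Since $\langle\phi|U|\Psi\rangle=0$, the Schwarz inequality for $U-V$ gives
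\begin{equation}
\chi^2\le9\langle\phi|U|\phi\rangle\langle\Psi|U|\Psi\rangle\le C\left(N\chi+\|\phi\|^2\right).
\label{chi}
\end{equation}

Gaussian domination in the ground state \cite{KLS} states, for a uniform field, that
\[
H_1-2\alpha S^z_{\rm T}+N\alpha^2/2\ge E_1
\]
for every real $\alpha$. With $\alpha=4/N$ it shows that $H_1-E_1\ge8/N$ on states of spin 2. Thus $\|\phi\|^2\le N\chi/8$, and (\ref{chi}) gives $\chi\le CN$.

For the lower bound let $m_p=\langle V(H_1-E_1)^pV\rangle$, so that $\chi\ge m_1^2/m_3$. The operator $J=i[H_1,V]$ is a sum of local terms, and so $m_3=\frac12\langle[J,[H_1,J]]\rangle\le CN$. Similarly,
\[
m_1=\tfrac12\langle[V,[H_1,V]]\rangle=-\tfrac N2\langle YP\rangle,
\]
where $Y=S^x_2S^x_3+S^y_2S^y_3$ and $P$ projects onto $S^z_1\ne S^z_4$. By symmetry $\langle Y\rangle=2E_1/3N$, and two neighbours are parallel with probability $\frac12+2E_1/3N$. The operator $Y(1-P)$ has norm $\frac12$, and it acts only on configurations in which the bond $(1,2)$ or the bond $(3,4)$ is parallel. Hence $|\langle Y(1-P)\rangle|\le\frac12+2E_1/3N$, and
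\[
\frac{2m_1}N\ge-\frac{4E_1}{3N}-\frac12\longrightarrow\frac43\log2-\frac56>0 .
\]
So $\chi\ge cN$ for large $N$. For each remaining $N\ge4$ we have $\chi>0$, because $\Psi$ has no vanishing amplitude in its sector and so is not an eigenvector of $\sum_jS^z_jS^z_{j+1}$. This proves (\ref{rho}).

\section{Discussion}

We have solved the two-state RSRG for the anisotropic Heisenberg chain at every odd blocksize. Its thermal exponent tends to the exact value $\nu=\infty$, so the decrease seen for $b\le7$ is a transient. Two states per block also suffice to recover the correlation length (\ref{gapped}), the exponent of the gapless phase (\ref{gapless}) and the essential singularity (\ref{scaling}). These properties of the chain have long been known. What is new is that the truncated transformation reproduces them. For this scheme and these quantities, this establishes the improvement with blocksize which was proposed as a principle in \cite{BG}. The truncation does not produce a line of fixed points, since $T\to\infty$ for each $\gamma>1$.

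For the density matrix transformation $T_\rho$ we have proved the logarithmic growth of $\nu$ which was suggested numerically in \cite{BG} for a larger environment. Such growth is by itself weak evidence for an essential singularity, since it occurs whenever the slope remains bounded and away from 1. Indeed $E$ is concave, so near $\gamma=1$ the function $T_\rho$ converges to the smooth function obtained by replacing $E$ by $e$ in (\ref{Trho}). The relations (\ref{gapped}) and (\ref{scaling}) are much sharper tests of a transformation.

Our proofs do not cover the environment of $b-2$ sites used in \cite{BG}, except at $b=3$. We know of no analogue of $W$ which connects the most probable states in that case, and it remains open whether that scheme passes the sharper tests.

\end{document}
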